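\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\overline{\bF}_\ell}
\newcommand{\Ql}{\overline{\bQ}_\ell}
\newcommand{\Zl}{\overline{\bZ}_\ell}
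\newcommand{\hG}{\widehat G}
\newcommand{\hT}{\widehat T}
\newcommand{\hM}{\widehat M}
\newcommand{\rb}{\overline\rho}
\newcommand{\pb}{\overline\phi}

\title{Finite groups of Lie type as Galois groups over $\mathbb F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be any prime not dividing $q$. For every Chevalley type, and for the twisted types ${}^2A_n$ ($n$ even), ${}^3D_4$ and ${}^2E_6$, we prove that the finite simple group of that type over $\bF_{\ell^k}$ is, for infinitely many $k$, the Galois group of a regular extension of $\bF_q(t)$ ramified in at most two places.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{Context.} Let $\bF_q$ be a finite field of characteristic $p$. The regular inverse Galois problem over $\bF_q$ asks whether every finite group is the Galois group of an extension of $\bF_q(t)$ with field of constants $\bF_q$. For a given group the answer is positive once $q$ is large enough \cite{FV91, Pop96}. For a given $q$ the problem is open, already for simple groups.

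Groups of Lie type in characteristic $p$ can be approached through the Lang isogeny \cite{Nor94}. We are concerned with groups of Lie type in a characteristic $\ell\neq p$. Realizations over $\bQ(t)$ are of limited help here, since they need not have good reduction when $p$ divides the order of the group. Another source of examples is the reduction modulo $\ell$ of rigid local systems, such as the Kloosterman sheaves of \cite{HNY13}. However, once $q$ and the type are fixed, Kloosterman sheaves give groups over $\bF_{\ell^k}$ only for bounded $k$.

One is thus led to fix $q$, $\ell$ and a type, and to ask whether infinitely many members of the corresponding family of simple groups occur. Over $\bQ$, the analogous question was answered by Wiese \cite{Wie08} in type $A_1$, and by Khare--Larsen--Savin \cite{KLS08, KLS10} in types $C_n$, $B_n$ and $G_2$ (in some cases up to diagonal automorphisms, or with restrictions on $\ell$). We know of no corresponding result in types $F_4$, $E_6$, $E_7$ or $E_8$, over $\bQ$ or over $\bF_q(t)$.

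\textbf{Results of this paper.} If $X$ is a type, we write $X(\ell^k)$ for the simply connected finite group of type $X$ over $\bF_{\ell^k}$. For example, $A_n(\ell^k)=\SL_{n+1}(\bF_{\ell^k})$. Our main theorem answers the above question for all untwisted types and three twisted families, with no restriction on $q$ or $\ell$.

\begin{theorem}[Theorem \ref{thm_main}]\label{intro_main}
Let $q$ be a power of $p$, let $\ell\neq p$ be a prime, and let $X$ be one of the types
\[ A_n,\ B_n,\ C_n,\ D_n,\ E_6,\ E_7,\ E_8,\ F_4,\ G_2,\qquad {}^2A_n\ (n\text{ even}),\ {}^3D_4,\ {}^2E_6. \]
Then every integer $k_0\geq1$ has a multiple $k$ such that $X(\ell^k)$ is the Galois group of a regular extension of $\bF_q(t)$ which is unramified outside two places.
\end{theorem}

The same then holds for the simple quotient of $X(\ell^k)$. In type $E_8$ we can also prescribe the valuation of $k$ at any one prime.

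\begin{theorem}[Theorem \ref{thm_E8}]\label{intro_E8}
Let $\ell\neq p$ and $e$ be primes. Then every integer $k_0\geq 1$ has a multiple $k$, with $k/k_0$ prime to $e$, such that $E_8(\ell^k)$ is the Galois group of a regular, tamely ramified extension of $\bF_q(t)$.
\end{theorem}

These theorems fall short of the full inverse Galois problem for groups of Lie type in two ways. They do not say which values of $k$ occur, and they leave out the types ${}^2A_n$ ($n$ odd) and ${}^2D_n$ and the Suzuki and Ree groups (see Remark \ref{rmk_limits}).

\textbf{Methods.} Our extensions are cut out by the reductions modulo $\ell$ of the Galois representations that V. Lafforgue attaches to cusp forms. We force the image to be large by prescribing a depth zero supercuspidal component at an auxiliary place $v$. This is the strategy of \cite{Wie08, KLS08}, and it goes back to the good dihedral primes of Khare--Wintenberger \cite{KW09}. As in \cite{KLS08}, the group theory rests on a theorem of Larsen--Pink. Parameters built from Coxeter elements are used in \cite{BHKT19} for a related purpose. Two further ingredients are needed.

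The first concerns twisted types. Local conditions bound the image from below, and a twisted group is contained in an untwisted group over a larger field. To single out the twisted group one needs an upper bound on the field of Hecke eigenvalues. We show that an alternating sum of dimensions of spaces of cusp forms, with degenerate Gelfand--Graev level structures at infinity, is exactly $(-\deg v)^n$, where $n$ is the rank. If $\deg v$ is prime to $e$, it follows that a twisted Frobenius map, acting on systems of eigenvalues modulo $\ell$, has an orbit of length prime to $e$. Taking $e=2$ or $3$ produces a twisted group.

The second concerns diagonal automorphisms. Since $\bF_q(t)$ has unramified cyclic extensions of all degrees, the image could be $\PGL_2(\bF_{\ell^k})$, say, with $\mathrm{PSL}_2(\bF_{\ell^k})$ appearing only after an extension of constants. We exclude this with a wildly ramified component at infinity, induced from a Levi subgroup of type $A$.

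\textbf{Structure of this paper.} In \S\ref{sec_review} we state the results on Galois parameters that we use. In \S\ref{sec_groups} we give a criterion for a finite subgroup of a simple group to be of Lie type, and in \S\ref{sec_primes} we construct inertial parameters to which it applies. The dimension formula is proved in \S\ref{sec_dimension}, and the component at infinity is constructed in \S\ref{sec_infinity}. The theorems are deduced in \S\ref{sec_proofs}.

\subsection{Notation}
Let $K=\bF_q(t)$, with ring of ad\`eles $\bA$ and absolute Galois group $\Gamma_K$. For a place $u$ of $K$, we write $\cO_u\subset K_u$ for the ring of integers and $W_u\supset I_u\supset P_u$ for the Weil, inertia and wild inertia groups. We put $\widehat\cO=\prod_u\cO_u$. We fix an isomorphism $\Ql\cong\mathbb C$, hence a square root of $q$ in $\Ql$. The $d$-th cyclotomic polynomial is $\Phi_d$, and $\ord_r(x)$ is the multiplicative order of $x$ modulo a prime $r$.

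Let $\hG$ be a pinned, split, simply connected, almost simple group over $\bZ$. Let $\hT$ be its maximal torus, $\Sigma$ its root system, $n$ its rank and $W$ its Weyl group. Let $Z$ be the centre of $\hG(\Fl)$; its order divides $|W|$. Let $G$ be the split adjoint group over $\bF_q$ with dual group $\hG$, and let $B=TU$ be a Borel subgroup of $G$. A diagram automorphism $\delta$ acts on both $G$ and $\hG$. We write $F_{\delta,k}$ for the composite of $\delta$ with the $\ell^k$-power Frobenius map of $\hG(\Fl)$. Its group of fixed points is $X(\ell^k)$, where $X$ is the type determined by $\Sigma$ and $\delta$. This group is perfect if $k\geq2$. We identify an element $s\in\hT(\Ql)$ of finite order prime to $\ell$ with its reduction, so that $F_{\delta,k}(s)=\delta(s)^{\ell^k}$.

\section{Galois parameters of cusp forms}\label{sec_review}

The following theorem is due to V. Lafforgue \cite{Laf18} and Genestier--Lafforgue \cite{GL}. For the properties in (iii), see also \cite[Theorem I.9.6]{FS} together with \cite{LH23}.

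\begin{theorem}\label{thm_Laf}
For each split reductive group $M$ and each irreducible smooth representation $\pi$ of $M(K_u)$ there is a semisimple parameter $\cL(\pi):W_u\to\hM(\Ql)$, and for each cuspidal automorphic representation $\Pi$ of $G(\bA)$ there is a continuous homomorphism $\rho_\Pi:\Gamma_K\to\hG(\Ql)$, with the following properties.
\begin{enumerate}
\item If $\Pi_u$ is unramified, then $\rho_\Pi$ is unramified at $u$, and the semisimple class of Frobenius is the Satake parameter of $\Pi_u$.
\item For every $u$, the semisimplification of $\rho_\Pi|_{W_u}$ is conjugate to $\cL(\Pi_u)$.
\item The map $\cL$ is compatible with normalized parabolic induction, products, twists by characters of the abelianization of $M$, and pullback along $M\to M_{\rm ad}$. For $\GL_m$ it is the semisimplified local Langlands correspondence.
\end{enumerate}
\end{theorem}

Let $v$ be a place with residue field $\bF_Q$. Suppose that $s\in\hT(\Ql)$ has centralizer $\hT$ and satisfies $w(s)=s^Q$, where $w\in W$ does not have the eigenvalue $1$. After the usual choices of roots of unity, $s$ corresponds to a character in general position of an anisotropic maximal torus of $G_{\bF_Q}$. Let $\sigma_s$ be the associated Deligne--Lusztig representation of $G(\bF_Q)$. By \cite[7.4, 8.3, 9.16]{DL76}, it is irreducible and cuspidal, and
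\begin{equation}\label{eq_regular}
\tr\sigma_s(x)=(-1)^n\quad\text{for every regular unipotent }x\in G(\bF_Q).
\end{equation}
It depends only on the $W$-orbit of $s$, and its dual is $\sigma_{s^{-1}}$. If $\gamma$ is an automorphism of $\Ql$ and $\delta$ is a diagram automorphism, then transport of structure gives
\begin{equation}\label{eq_transport}
\gamma\circ\sigma_s\circ\delta^{-1}\cong\sigma_{\gamma(\delta(s))}.
\end{equation}
We regard $\sigma_s$ as a representation of $G(\cO_v)$. Its compact induction to $G(K_v)$ is supercuspidal.

We need the following case of Eteve's description of the parameters of depth zero representations \cite{Ete23}. Related results for the Fargues--Scholze parameters are obtained by Cotner--Feng \cite{CF26}.

\begin{theorem}[Eteve]\label{thm_Eteve}
Let $\pi$ be an irreducible smooth representation of $G(K_v)$ of depth zero. Then $\cL(\pi)$ is trivial on $P_v$. If $\pi|_{G(\cO_v)}$ contains $\sigma_s$, then $\cL(\pi)(I_v)$ is generated by a conjugate of $s$.
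\end{theorem}

After conjugation, $\rho_\Pi$ takes values in $\hG(\Zl)$ \cite[Theorem 4.8]{BHKT19}. We write $\rb_\Pi:\Gamma_K\to\hG(\Fl)$ for the reduction of any such conjugate. It has finite image.

\begin{lemma}\label{lem_residual}
Let $\Pi$ be a cuspidal automorphic representation of $G(\bA)$.
\begin{enumerate}
\item For every place $u$, $\rb_\Pi$ is trivial on the kernel of $\cL(\Pi_u)|_{P_u}$.
\item If $\Pi_v$ contains $\sigma_s$ or its dual, and $s$ has order prime to $\ell$, then $\rb_\Pi(I_v)$ is generated by a conjugate of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in W_u$, the semisimple parts of $\rho_\Pi(x)$ and $\cL(\Pi_u)(x)$ are conjugate. Since $\rho_\Pi(P_u)$ is finite, (i) follows. In (ii), $\rho_\Pi$ is therefore tame at $v$. The image of a generator of tame inertia has semisimple part conjugate to a generator of $\langle s\rangle$. The centralizer of the latter is a torus, so the unipotent part is trivial. The reduction of this element has order prime to $\ell$. It is thus semisimple, and its conjugacy class is determined by its image in $\hT/W$.
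\end{proof}

\section{Finite subgroups of the dual group}\label{sec_groups}

In this section we work over $\Fl$. Every Steinberg endomorphism of $\hG_{\rm ad}$ lifts to $\hG$, and is conjugate under $\hG$ to a \emph{standard} one \cite{Ste68}. By this we mean either some $F_{\delta,k}$, or a Suzuki--Ree endomorphism $F$ preserving $\hT$, with $F^2=F_{1,k}$ and $k$ odd.

\begin{theorem}[Larsen--Pink {\cite[Theorems 0.5 and 0.6]{LP11}}]\label{thm_LP}
There is a finite-dimensional representation $V$ of $\hG_{\rm ad}$ with the following property. Let $\Gamma\subset\hG_{\rm ad}(\Fl)$ be a finite subgroup such that every $\Gamma$-stable subspace of $V$ is $\hG_{\rm ad}$-stable. Then there is a Steinberg endomorphism $F$ such that
\[ [\hG_{\rm ad}^F,\hG_{\rm ad}^F]\subset\Gamma\subset\hG_{\rm ad}^F. \]
\end{theorem}

Let $\Omega$ be the finite set of non-zero characters of $\hT$ consisting of the roots, the differences of two distinct roots, and the differences of two distinct weights of $V$. We call $s\in\hT$ \emph{generic} if $\mu(s)\neq1$ for all $\mu\in\Omega$. A generic element has trivial stabilizer in $\Aut(\Sigma)$, has centralizer $\hT$, and has the same stable subspaces in $V$ as $\hT$.

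We call $w\in W$ \emph{primitive} if it lies in no proper subgroup of $W$ generated by reflections.

\begin{proposition}\label{prop_image}
Let $\Gamma\subset\hG(\Fl)$ be a finite subgroup containing a generic element $s\in\hT$ of order prime to $|W|$. Let $H$ be the subgroup generated by the $\Gamma$-conjugates of $\hT$. Then $\Gamma\subset N_{\hG}(H)$, and $N_{\hG}(H)/H$ is a subquotient of $W$.

Suppose moreover that $gsg^{-1}=w(s)$ for some $g\in H$ and some primitive $w\in W$. Then there are a standard endomorphism $F$ and a conjugate $\Gamma'$ of $\Gamma$ such that:
\begin{enumerate}
\item The formula $z(x)=F(x)x^{-1}$ defines a homomorphism $z:\Gamma'\to Z$.
\item We have $F(s)\in W\cdot s$.
\item If $\hG^F$ is perfect, then $\hG^F\subset\Gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H$ is closed and connected, and is normalized by $\Gamma$. Its maximal tori are conjugate, so every coset of $H$ in $N_{\hG}(H)$ meets $N_{\hG}(\hT)$. This proves the first assertion.

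The group $N_H(\hT)/\hT\subset W$ is the Weyl group of the reductive quotient of $H$. The roots of this quotient belong to $\Sigma$, and the corresponding reflections generate its Weyl group. Since $s$ is generic, $g$ normalizes $\hT$ and maps to $w$. As $w$ is primitive, we get $N_H(\hT)/\hT=W$. Every element of $\Sigma$ is therefore a root of the reductive quotient, and $H=\hG$ for reasons of dimension.

A $\Gamma$-stable subspace of $V$ is stable under $\hT$, hence under $H=\hG$. Theorem \ref{thm_LP} thus applies to the image of $\Gamma$ in $\hG_{\rm ad}$, and gives $F$ and $\Gamma'$ satisfying (i). The conjugate of $s$ lying in $\Gamma'$ has order prime to $|Z|$, so it is fixed by $F$. This gives (ii). Finally, if $\hG^F$ is perfect, then $\hG^F\subset\Gamma'Z$, and (iii) follows on taking commutators.
\end{proof}

We will use the following choices of a diagram automorphism $\delta$, a prime $e$ and an element $w\in W$. The existence of $w$ can be read from the tables in \cite{Car72}.
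\begin{equation}\label{eq_table}
\begin{array}{c|c|c|c|l}
 & \Sigma & \text{order of }\delta & e & w\\ \hline
\mathrm{(a)} & \text{any} & 1 & \text{any} & \text{a Coxeter element}\\
\mathrm{(b)} & A_n,\ n\text{ even} & 2 & 2 & \text{a Coxeter element}\\
\mathrm{(c)} & E_6 & 2 & 2 & \text{characteristic polynomial }\Phi_9\\
\mathrm{(d)} & D_4 & 3 & 3 & c^3\\
\mathrm{(e)} & E_8 & 1 & \text{any} & \text{characteristic polynomial }\Phi_d
\end{array}
\end{equation}
In case (e) we choose $d\in\{15,20,24\}$ prime to $e$. In case (d), $c$ is a Coxeter element of $\Aut(\Sigma)=W(F_4)$. It has characteristic polynomial $\Phi_{12}$, and its image in $\Aut(\Sigma)/W$ has order $3$. We take $\delta$ to be this image. Thus $c^3\in W$ has characteristic polynomial $\Phi_4^2$, and $c^4\in W\delta$. In no case does $w$ have the eigenvalue $1$. In cases (b)--(e) the order of $w$ is prime to $e$.

\begin{lemma}\label{lem_primitive}
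Each element $w$ in \eqref{eq_table} is primitive.
\end{lemma}

\begin{proof}
Suppose that $w$ lies in the reflection subgroup $W'$ with root system $\Sigma'\subset\Sigma$. Assume first that $\Sigma$ is simply laced, and let $\Lambda$ be its weight lattice. In each case $\det(1-w)=[\Lambda:\bZ\Sigma]$. Since $(1-w)\Lambda\subset\bZ\Sigma'$, we get $\bZ\Sigma'=\bZ\Sigma$. A simply laced root system is the set of vectors of norm $2$ in its root lattice, so $\Sigma'=\Sigma$.

In the remaining types $w$ is a Coxeter element. In types $B_n$ and $C_n$ it is a negative $n$-cycle. Then $W'$ is not contained in $W(D_n)$, so it contains the sign change in one coordinate. Its image in $S_n$ is transitive and generated by transpositions. Hence $W'=W$. In type $F_4$ the characteristic polynomial is $\Phi_{12}$. This forces $\Sigma'$ to be irreducible of rank $4$, and does not occur in types $A_4$, $B_4$, $C_4$ or $D_4$. In type $G_2$, no proper reflection subgroup has an element of order $6$.
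\end{proof}

\section{Construction of inertial parameters}\label{sec_primes}

\begin{lemma}\label{lem_orders}
Let $a$ and $b$ be divisors of an integer $m\geq1$. There are infinitely many primes $r$ such that $\ord_r(q)=aa'$ and $\ord_r(\ell)=bb'$, with $a'$ and $b'$ integers prime to $m$.
\end{lemma}

\begin{proof}
Write $q=p^f$, and put $N=8p\ell fm$ and $L=\bQ(\mu_N,p^{1/N},\ell^{1/N})$. If a real radical of a rational number lies in $\bQ^{\rm ab}$, then all its conjugates are real, so its square is rational. Moreover $\sqrt p,\sqrt\ell\in\bQ(\mu_N)$. Kummer theory therefore gives
\[ L\cap\bQ^{\rm ab}=\bQ(\mu_N),\qquad\Gal(L/\bQ(\mu_N))=\mu_{N/2}\times\mu_{N/2}. \]
So there is an automorphism of $L(\mu_{N^2})$ which acts on $\mu_{N^2}$ by the exponent $1+N$, multiplies $p^{1/N}$ by a root of unity of order $af$, and multiplies $\ell^{1/N}$ by a root of unity of order $b$. By the Chebotarev density theorem, it is a Frobenius element at infinitely many primes $r$. For these, $(r-1)/N$ is an integer prime to $N$, and $q^{(r-1)/N}$ and $\ell^{(r-1)/N}$ have orders $a$ and $b$ modulo $r$.
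\end{proof}

\begin{proposition}\label{prop_s}
Let $(\delta,e,w)$ be as in \eqref{eq_table}, and let $D_0,k_0\geq1$ be integers. Then we can find a generic element $s\in\hT(\Ql)$, of finite order prime to $p\ell|W|$, with the following properties.
\begin{enumerate}
\item There are arbitrarily large multiples $D$ of $D_0$, with $D/D_0$ prime to $e$, such that $w(s)=s^{q^D}$.
\item Suppose that $F_{\delta',k}(s)\in W\cdot s$ for some $\delta'$ and $k$. Then $k_0$ divides $k$. If moreover $\delta=1$, then $\delta'=1$.
\item There is $k_1\geq1$ such that $F_{\delta,k_1}(s)\in W\cdot s$. If $\delta=1$, we can take $k_1/k_0$ prime to $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=eD_0k_0|\Aut(\Sigma)|$ and $Y=X_*(\hT)$. For a prime $r$, identify $\hT[r]$ with $Y/rY$.

We begin with an observation. Let $\omega\in\Aut(\Sigma)$ have order $o$, let $\zeta$ be an eigenvalue of $\omega$ of order $d$, and let $\mu$ be a character which does not vanish on the $\zeta$-eigenspace. Then, for all large primes $r$ and all $x\in\bF_r^\times$ of order $d$, the character $\mu$ does not vanish on the $x$-eigenspace of $\omega$ in $Y/rY$. Indeed, $\sum_{i=1}^o\zeta^{-i}\mu\circ\omega^i$ is a non-zero linear form $Y\to\bZ[\zeta]$, and it remains non-zero modulo all but finitely many primes of $\bZ[\zeta]$.

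We will use Lemma \ref{lem_orders} to choose finitely many distinct large primes $r_j$, with
\[ \ord_{r_j}(q)=D_0d_ja'_j,\qquad\ord_{r_j}(\ell)=b_jb'_j. \]
Here $a'_j$ and $b'_j$ are prime to $m$, and $d_j$ and $b_j$ are specified below. Let $D$ run through the integers $D_0(1+im)\prod_ja'_j$ with $i\geq0$. Then $x_j=q^D\bmod r_j$ is independent of $i$ and has order $d_j$. We will take $s=\prod_js_j$, where $s_j\in\hT[r_j]$ is a non-trivial element with $w(s_j)=s_j^{x_j}$. This ensures (i).

\emph{Cases} (a) \emph{and} (e). Take one prime $r_\mu$ for each $\mu\in\Omega$. Let $b_\mu=1$, and let $d_\mu$ be the order of an eigenvalue of $w$ on whose eigenspace $\mu$ does not vanish. By the observation, we can arrange that $\mu(s_\mu)\neq1$. Take one more prime $r_0$, with $b_0=k_0$ and with $d_0$ the order of any eigenvalue of $w$. Both $s$ and $\prod_\mu s_\mu$ are generic. Property (iii) holds with $k_1=k_0\prod_jb'_j$.

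Suppose that $F_{\delta',k}(s)\in W\cdot s$. Then $\omega(s)=s^{\ell^k}$ for some $\omega\in\delta'^{-1}W$. The order of $\ell^k$ modulo $r_\mu$ divides $|\Aut(\Sigma)|$ and is prime to $m$, so it equals $1$. Thus $\omega$ fixes $\prod_\mu s_\mu$, and $\omega=1$. It follows that $\delta'=1$ and $\ell^k\equiv1\bmod r_0$, which proves (ii).

\emph{Cases} (b) \emph{and} (c). Take primes $r_\mu$ and elements $s_\mu$ as before, but with $b_\mu=b=k_0|\Aut(\Sigma)|$ for all $\mu$. If $F_{\delta',k}(s)\in W\cdot s$, then as above $\ell^{k|\Aut(\Sigma)|}\equiv1\bmod r_\mu$. This gives (ii). Put $k_1=(b/2)\prod_\mu b'_\mu$. Then $\ell^{k_1}\equiv-1$ modulo each $r_\mu$. Since $-1\in W\delta$, this gives (iii).

\emph{Case} (d). Take a single prime $r_1$, with $d_1=4$ and $b_1=k_0|\Aut(\Sigma)|$. Then $r_1\equiv1\bmod12$, and there is $y\in\bF_{r_1}^\times$ of order $12$ with $y^3=x_1$. Let $s$ generate the $y$-eigenspace of $c$, which is a line. As $\Phi_{12}$ is irreducible, no element of $\Omega$ vanishes on an eigenspace of $c$ in characteristic $0$. So $s$ is generic, by the observation. Property (ii) holds as in the previous case. Since $3$ divides $\ord_{r_1}(\ell)$, there is $k_1$ with $\ell^{k_1}y^4=1$. Then $c^4(s)^{\ell^{k_1}}=s$, which gives (iii).
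\end{proof}

\section{A dimension formula}\label{sec_dimension}

Let $v\neq\infty$ be a place of degree $D$, put $Q=q^D$, and let $\sigma=\sigma_s$ be as in \S\ref{sec_review}. Let $\tau$ be a finite-dimensional representation of $G(\bF_q)$. We define
\[ \cA(\tau)=\bigl(C^\infty(G(K)\backslash G(\bA),\Ql)\otimes\sigma\otimes\tau\bigr)^{G(\widehat\cO)}, \]
where $G(\widehat\cO)$ acts on $\sigma$ by reduction at $v$, and on $\tau$ by reduction at $\infty$. The functions that occur generate supercuspidal representations of $G(K_v)$, so they are cusp forms.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $G$. Write $x_1,\dots,x_n$ for the simple root coordinates of an element $x\in U$. Fix a non-trivial character $\psi$ of $\bF_q$. For $J\subset\{1,\dots,n\}$, put
\[ \psi_J(x)=\prod_{i\in J}\psi(x_i),\qquad\tau_J=\Ind_{U(\bF_q)}^{G(\bF_q)}\psi_J. \]
Since $G$ is adjoint, the isomorphism class of $\tau_J$ is independent of $\psi$. The next identity is classical (compare \cite[\S10]{DL76}).

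\begin{lemma}\label{lem_GG}
The function $\sum_J(-1)^{|J|}\tr\tau_J$ equals $q^n$ on the regular unipotent elements of $G(\bF_q)$, and vanishes elsewhere.
\end{lemma}

\begin{proof}
We have $\sum_J(-1)^{|J|}\psi_J(x)=\prod_i(1-\psi(x_i))$. The simple roots identify $T(\bF_q)$ with $(\bF_q^\times)^n$. The induction of this function to $B(\bF_q)$ is therefore supported on $U(\bF_q)$, with value $\prod_i\sum_{a\in\bF_q^\times}(1-\psi(ax_i))$ at $x$. This value is $q^n$ if all the $x_i$ are non-zero, that is, if $x$ is regular. Otherwise it is $0$. Finally, a regular unipotent element lies in a unique Borel subgroup.
\end{proof}

\begin{proposition}\label{prop_dimension}
The spaces $\cA(\tau)$ are finite-dimensional, and
\[ \sum_J(-1)^{|J|}\dim\cA(\tau_J)=(-D)^n. \]
\end{proposition}

\begin{proof}
We use the Grothendieck--Harder classification of $G$-bundles on $\mathbb P^1$ (see \cite{Gil02}). The double cosets $G(K)\backslash G(\bA)/G(\widehat\cO)$ are represented without repetition by the elements $\lambda(t)\in G(K_\infty)$, where $\lambda$ runs through the dominant cocharacters of $T$. As $G$ is adjoint, the integers $\lambda_i=\langle\alpha_i,\lambda\rangle\geq0$ may be prescribed arbitrarily. We get
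\[ \dim\cA(\tau)=\sum_\lambda\dim(\sigma\otimes\tau)^{A_\lambda},\qquad A_\lambda=G(\bF_q[t])\cap\lambda(t)G(\cO_\infty)\lambda(t)^{-1}. \]
The group $A_\lambda$ is generated by $T(\bF_q)$ and the root elements $u_\alpha(a)$, with $a\in\bF_q[t]$ of degree at most $\langle\alpha,\lambda\rangle$. An element $x\in A_\lambda$ acts on $\sigma$ through its reduction $x(v)\in G(\bF_Q)$. It acts on $\tau$ through the reduction $x(\infty)\in G(\bF_q)$ of $\lambda(t)^{-1}x\lambda(t)$. The homomorphism $x\mapsto x(\infty)$ replaces each polynomial $a$ by its coefficient of $t^{\langle\alpha,\lambda\rangle}$. Its image is $P_\lambda(\bF_q)$, where $P_\lambda\supset B$ is the parabolic subgroup attached to $\lambda$.

Suppose that $\lambda_i\geq D$ for some $i$. Consider the elements $u_\alpha(a)$, where $\alpha$ is a positive root involving $\alpha_i$ and $\deg a<D$. They lie in $A_\lambda$ and act trivially on $\tau$. Their reductions at $v$ generate the unipotent radical of a maximal parabolic subgroup of $G(\bF_Q)$. Since $\sigma$ is cuspidal, $(\sigma\otimes\tau)^{A_\lambda}=0$.

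There remain the $D^n$ cocharacters with $\lambda_i<D$ for all $i$. By Lemma \ref{lem_GG}, each of them contributes
\begin{equation}\label{eq_contribution}
\frac{q^n}{|A_\lambda|}\sum_x\tr\sigma(x(v))
\end{equation}
to the alternating sum, where $x$ runs through the elements of $A_\lambda$ such that $x(\infty)$ is regular unipotent. Let $x$ be such an element. After conjugating it in $A_\lambda$, we can assume that $x(\infty)\in U(\bF_q)$. Then $x\in U(\bF_q[t])$, and $x_i$ is a polynomial of degree exactly $\lambda_i$. As $\lambda_i<D$, this polynomial is non-zero modulo $v$. Hence $x(v)$ is regular unipotent, and $\tr\sigma(x(v))=(-1)^n$ by \eqref{eq_regular}.

Each regular unipotent element of $P_\lambda(\bF_q)$ lies in exactly one $P_\lambda(\bF_q)$-conjugate of $B(\bF_q)$. The proportion of such elements in $P_\lambda(\bF_q)$ is therefore the same as in $B(\bF_q)$, namely $q^{-n}$. So \eqref{eq_contribution} equals $(-1)^n$.
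\end{proof}

\begin{corollary}\label{cor_orbit}
Suppose that we are in one of the cases {\rm (b)--(e)} of \eqref{eq_table}, that $s$ has order prime to $\ell$, that $F_{\delta,k_1}(s)\in W\cdot s$, and that $D$ is prime to $e$. Then there are a cuspidal automorphic representation $\Pi$ of $G(\bA)$ and an integer $a\geq1$ prime to $e$ such that:
\begin{enumerate}
\item $\Pi$ is unramified outside $\{v,\infty\}$, $\Pi_\infty$ has depth zero, and $\Pi_v$ contains the dual of $\sigma_s$.
\item The image in $(\hT/W)(\Fl)$ of every element of $\rb_\Pi(\Gamma_K)$ is fixed by $F_{\delta,k_1}^a$.
\end{enumerate}
\end{corollary}

\begin{proof}
The spherical Hecke algebras at the places $u\neq v,\infty$ act semisimply on $\cA(\tau_J)$. Each system of eigenvalues comes from some $\Pi$ satisfying (i). By Theorem \ref{thm_Laf}, its Satake parameters lie in $(\hT/W)(\Zl)$, so it has a reduction
\[ \xi\in\prod_{u\neq v,\infty}(\hT/W)(\Fl). \]
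Let $m_J(\xi)$ be the sum of the dimensions of the eigenspaces in $\cA(\tau_J)$ with reduction $\xi$. Put $m(\xi)=\sum_J(-1)^{|J|}m_J(\xi)$.

Choose $\gamma\in\Gal(\Ql/\bQ_\ell)$ inducing the $\ell^{k_1}$-power map on $\Fl$. By \eqref{eq_transport} we have $\gamma\circ\sigma\circ\delta^{-1}\cong\sigma$. We also have $\gamma\circ\tau_J\circ\delta^{-1}\cong\tau_{\delta J}$. The map $f\mapsto\gamma\circ f\circ\delta^{-1}$ therefore induces a semilinear bijection $\cA(\tau_J)\to\cA(\tau_{\delta J})$. In the types under consideration, half the sum of the positive roots of $G$ lies in the root lattice, so the Satake isomorphism is defined over $\bQ$. Hence $m_{\delta J}(F_{\delta,k_1}\xi)=m_J(\xi)$, and the function $m$ is constant on the orbits of $F_{\delta,k_1}$.

By Proposition \ref{prop_dimension}, $m$ has finite support and $\sum_\xi m(\xi)=(-D)^n$ is prime to $e$. So there is some $\xi$ with $m(\xi)\neq0$ whose orbit has length $a$ prime to $e$. Let $\Pi$ give rise to $\xi$. Then (ii) holds for Frobenius elements, and hence for all elements by the Chebotarev density theorem.
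\end{proof}

\section{The component at infinity}\label{sec_infinity}

The results of this section will be used for the untwisted types.

\begin{lemma}\label{lem_Levi}
There is a standard Levi subgroup $\hM\subset\hG$, with derived group of the form $\prod_i\SL_{n_i}$, whose maximal central torus $S$ satisfies $S(\Fl)\cap Z=1$.
\end{lemma}

\begin{proof}
The derived group of a Levi subgroup of $\hG$ is simply connected. So it is enough to find a set $J$ of simple roots of $\Sigma$, with all components of type $A$, such that every weight is congruent modulo $\bZ\Sigma$ to an element of the $\bQ$-span of $J$. In Bourbaki's numbering, the following sets work, by the tables of fundamental weights:
\[ \begin{array}{ll@{\qquad}ll}
A_n: & \{1,\dots,n\}, & B_n: & \{i\text{ odd}\},\\
C_n: & \{n\}, & D_n: & \{i\leq n-2,\ i\text{ odd}\}\cup\{n-1,n\},\\
E_6: & \{1,3,5,6\}, & E_7: & \{2,5,7\}.
\end{array} \]
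In types $E_8$, $F_4$ and $G_2$ we take $J=\emptyset$.
\end{proof}

\begin{proposition}\label{prop_infinity}
There are a Bernstein component $\mathfrak s$ of $G(K_\infty)$, an open subgroup $P'\subset P_\infty$ and an integer $k_2\geq1$ such that, for every cuspidal automorphic representation $\Pi$ of $G(\bA)$ with $\Pi_\infty\in\mathfrak s$, the following hold.
\begin{enumerate}
\item The representation $\rb_\Pi$ is trivial on $P'$.
\item Let $k$ be a multiple of $k_2$, and let $z:\Gamma_K\to Z$ be a continuous homomorphism which is unramified outside $\infty$. If $F_{1,k}\circ\rb_\Pi$ is conjugate to $z\rb_\Pi$, then $z=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\hM$ and $S$ be as in Lemma \ref{lem_Levi}, with all $n_i\geq2$. Let $M\subset G$ be the dual Levi subgroup, so that $M_{\rm ad}=\prod_i\PGL_{n_i}$. Choose a simple supercuspidal representation of each $\PGL_{n_i}(K_\infty)$. Its parameter $\phi_i:W_\infty\to\SL_{n_i}(\Ql)$ is irreducible, of Swan conductor $1$ \cite{BH14}. It has finite image, which we may suppose to lie in $\SL_{n_i}(\Zl)$. All its breaks equal $1/n_i$. In particular it is trivial on $I^1$, the ramification group of index $1$ in the upper numbering. The reduction $\pb_i$ has the same breaks, and Swan conductors are integers, so $\pb_i|_{I_\infty}$ is irreducible.

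The $p$-power torsion is Zariski dense in $S_{\Fl}$. We can therefore fix $j$ such that every element of $\hG(\Fl)$ which centralizes the image of $S[p^j]$ in $\hG_{\rm ad}$ belongs to $\hM$. By local class field theory, there is a continuous homomorphism $\chi:W_\infty\to S[p^j]$ with $\chi(I^1)=S[p^j]$. Put $\phi_0=\chi\prod_i\phi_i$. This is the parameter of a supercuspidal representation $\pi_0$ of $M(K_\infty)$, obtained from the chosen representations by pullback and twisting. Let $\mathfrak s$ be the component of $(M,\pi_0)$, and let $P'=\ker\phi_0|_{P_\infty}$. Choose $k_2$ such that $\pb_0$ takes values in $\hM(\bF_{\ell^{k_2}})$.

Suppose that $\Pi_\infty\in\mathfrak s$. By Theorem \ref{thm_Laf}, $\cL(\Pi_\infty)=\phi_0\nu$ for an unramified homomorphism $\nu:W_\infty\to S(\Ql)$. So (i) follows from Lemma \ref{lem_residual}. Since $\rho_\Pi$ has compact image, $\nu$ takes values in $S(\Zl)$. The homomorphism $\pb_0\overline\nu$ is $\hM$-irreducible, hence $\hG$-completely reducible, and it has the same $\hG$-pseudocharacter as $\rb_\Pi|_{W_\infty}$. Completely reducible homomorphisms with the same pseudocharacter are conjugate \cite[Theorem 4.5]{BHKT19}. Under the hypotheses of (ii), there is therefore $g\in\hG(\Fl)$ such that
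\begin{equation}\label{eq_twist}
g\,\pb_0\,F_{1,k}(\overline\nu)\,g^{-1}=z\,\pb_0\,\overline\nu\quad\text{on }W_\infty.
\end{equation}

We restrict this identity first to $I^1$, where it reads $g\chi g^{-1}=z\chi$. By the choice of $j$ we have $g\in\hM$, and so $z$ is trivial on $I^1$. As $Z$ is abelian, $z$ is then tamely ramified at $\infty$. The affine line over $\overline{\bF}_q$ has no non-trivial tame cover, so $z$ is everywhere unramified.

We restrict \eqref{eq_twist} next to $I_\infty$. It shows that $g$ centralizes each $\pb_i(I_\infty)$. By Schur's lemma, $g$ is central in $\hM$. Thus \eqref{eq_twist} becomes $F_{1,k}(\overline\nu)=z\overline\nu$, and $z(W_\infty)\subset S(\Fl)\cap Z=1$. Since $z$ is everywhere unramified and $\infty$ has degree $1$, we conclude that $z=1$.
\end{proof}

\begin{proposition}\label{prop_existence}
Let $\mathfrak s$ be a Bernstein component of $G(K_\infty)$. For every place $v$ of sufficiently large degree, and every $\sigma_s$ as in \S\ref{sec_review}, there is a cuspidal automorphic representation $\Pi$ of $G(\bA)$, unramified outside $\{v,\infty\}$, such that $\Pi_\infty\in\mathfrak s$ and $\Pi_v$ contains $\sigma_s$.
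\end{proposition}

\begin{proof}
Fix a non-zero self-adjoint idempotent $f_\infty$ in the $\mathfrak s$-component of $C_c^\infty(G(K_\infty))$. Then $f_\infty(1)>0$. Let $f_v$ be the character of $\sigma_s$, extended by zero outside $G(\cO_v)$. For every other place $u$, let $f_u$ be the characteristic function of $G(\cO_u)$. Put $f=\prod_uf_u$, and form the Poincar\'e series $\varphi(g)=\sum_{x\in G(K)}f(xg)$. This is a cusp form, and each irreducible summand of the representation that it generates has the required properties. It remains to check that $\varphi\neq0$. We have
\[ \frac{\varphi(1)}{\dim\sigma_s}=f_\infty(1)+\sum_{1\neq x\in G(\bF_q[t])}f_\infty(x)\frac{\tr\sigma_s(x(v))}{\dim\sigma_s}. \]
The elements $x$ with $f_\infty(x)\neq0$ form a finite set which does not depend on $v$. If $\deg v$ is large, none of them reduces to $1$ at $v$. By Gluck's bound \cite{Glu95}, the character ratios are then $O(q^{-\deg v/2})$, uniformly in $s$. So $\varphi(1)\neq0$ for $\deg v$ large.
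\end{proof}

\section{Deduction of the main theorems}\label{sec_proofs}

\begin{theorem}\label{thm_main}
Let $q$ be a power of $p$, and let $\ell\neq p$ be a prime. Let $X$ be an untwisted type, or one of ${}^2A_n$ ($n$ even), ${}^3D_4$ and ${}^2E_6$. Then every $k_0\geq1$ has a multiple $k$ such that $X(\ell^k)$ is the Galois group of a regular extension of $\bF_q(t)$ which is unramified outside two places.
\end{theorem}

We are free to replace $k_0$ by a multiple, so we assume that it is even. Then $X(\ell^k)$ is perfect, and any extension of $K$ with this Galois group is regular.

\subsection{Untwisted types}
Let $\mathfrak s$, $P'$ and $k_2$ be as in Proposition \ref{prop_infinity}. We can assume that $k_2$ divides $k_0$. Consider the Galois extensions of $K$ of degree at most $|W|$ which are unramified outside $\infty$ and on which $P'$ acts trivially. Their discriminants are bounded, so they are finite in number \cite[\S8.23]{Gos96}. Let $K_1$ be their compositum, and let $D_0$ be the degree of its field of constants over $\bF_q$.

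Apply Proposition \ref{prop_s} in case (a), with $e=2$. Choose $D$ as in part (i) of that proposition, and large. By the Chebotarev density theorem, there is a place $v$ of degree $D$ which splits completely in $K_1$. Let $\Pi$ be given by Proposition \ref{prop_existence}. Put $\rb=\rb_\Pi$ and $\Gamma=\rb(\Gamma_K)$. By Lemma \ref{lem_residual}, we can assume after conjugation that $\rb(I_v)=\langle s\rangle$. Let $g\in\Gamma$ be the image of an arithmetic Frobenius element of $W_v$. Then
\begin{equation}\label{eq_tame}
gsg^{-1}=s^{q^D}=w(s).
\end{equation}

Let $H$ be as in Proposition \ref{prop_image}. The homomorphism $\Gamma_K\to N_{\hG}(H)/H$ induced by $\rb$ is trivial on $P'$, and it is unramified outside $\infty$ because $s\in H$. It therefore factors through $\Gal(K_1/K)$. As $v$ splits in $K_1$, we get $g\in H$. By Lemma \ref{lem_primitive}, the second part of Proposition \ref{prop_image} now applies. After conjugating $\rb$ again, we have $F\circ\rb=z\rb$ for a standard endomorphism $F$ and a homomorphism $z:\Gamma_K\to Z$. Moreover $F(s)\in W\cdot s$.

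If $F$ were a Suzuki--Ree endomorphism, we would have $F_{1,k}(s)=F^2(s)\in W\cdot s$ with $k$ odd. This contradicts Proposition \ref{prop_s}(ii), as $k_0$ is even. By the same result, $F=F_{1,k}$ for a multiple $k$ of $k_0$. The homomorphism $z$ is unramified at $v$, since the order of $s$ is prime to $|Z|$. So $z=1$, by Proposition \ref{prop_infinity}(ii). The image of $\rb$ is thus contained in $\hG^F$, and by Proposition \ref{prop_image}(iii) it equals $\hG^F=X(\ell^k)$. This proves Theorem \ref{thm_main} for untwisted types.

\subsection{Twisted types}\label{ss_twisted}
Suppose now that we are in one of the cases (b)--(e) of \eqref{eq_table}. Let $D_0$ be the largest divisor of $|W|$ which is prime to $e$. Choose $s$, $D$ and $k_1$ by Proposition \ref{prop_s}; then $D$ is prime to $e$. Let $v\neq\infty$ be any place of degree $D$, and let $\Pi$ and $a$ be given by Corollary \ref{cor_orbit}. Define $\rb$, $\Gamma$, $g$ and $H$ as above, so that \eqref{eq_tame} holds.

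By Theorem \ref{thm_Eteve} and Lemma \ref{lem_residual}, $\rb$ is tamely ramified. The homomorphism $\Gamma_K\to N_{\hG}(H)/H$ is unramified outside $\infty$ and tame at $\infty$, so it factors through $\Gal(\overline{\bF}_q/\bF_q)$. The image of $g$ is therefore a $D$-th power in a group of order dividing $|W|$. Since $D_0$ divides $D$, its order is a power of $e$. On the other hand, $g$ is a lift of $w$ to $N_{\hG}(\hT)$ by \eqref{eq_tame}, and $\hT\subset H$. So this order divides the order of $w$, which is prime to $e$. It follows that $g\in H$.

Propositions \ref{prop_image} and \ref{prop_s}(ii) now give an endomorphism $F=F_{\delta',k}$, with $k$ a multiple of $k_0$, such that after conjugation
\begin{equation}\label{eq_sandwich}
\hG^F\subset\Gamma,\qquad F(x)x^{-1}\in Z\text{ for all }x\in\Gamma.
\end{equation}
(There are no Suzuki--Ree endomorphisms, as $\Sigma$ is simply laced.) By Lang's theorem, every $F$-stable semisimple conjugacy class meets $\hG^F$. Corollary \ref{cor_orbit}(ii) therefore shows that
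\begin{equation}\label{eq_fixed}
(\hT/W)(\Fl)^{F_{\delta',k}}\subset(\hT/W)(\Fl)^{F_{\delta^a,ak_1}}.
\end{equation}
The fundamental characters identify $\hT/W$ with affine $n$-space. In these coordinates, $F_{\delta',k}$ raises each coordinate to the power $\ell^k$ and permutes the coordinates according to $\delta'$. We apply \eqref{eq_fixed} to the points with coordinates in $\{0,1\}$, and find that every $\delta'$-orbit on the Dynkin diagram is stable under $\delta^a$. In cases (b)--(d), $\delta^a$ has order $e$. Hence so does $\delta'$, and $\hG^F\cong X(\ell^k)$ for the corresponding twisted type $X$.

It remains to treat the centre. In cases (b) and (c) we can assume that $\ell^{k_0}\equiv1\bmod|Z|$. Then $F$ acts by inversion on $Z$, which has odd order. In case (d), either $Z$ is trivial, or $Z\cong(\bZ/2\bZ)^2$ and $F$ acts on it with order $3$. In each case $z\mapsto F(z)z^{-1}$ is a bijection of $Z$. So \eqref{eq_sandwich} gives $\Gamma Z=\hG^F\times Z$, and the image of $\Gamma_K$ in $\hG_{\rm ad}(\Fl)$ is isomorphic to $X(\ell^k)$. This completes the proof of Theorem \ref{thm_main}. \qed

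\begin{theorem}\label{thm_E8}
Let $\ell\neq p$ and $e$ be primes. Then every $k_0\geq1$ has a multiple $k$, with $k/k_0$ prime to $e$, such that $E_8(\ell^k)$ is the Galois group of a regular, tamely ramified extension of $\bF_q(t)$.
\end{theorem}

\begin{proof}
We run the argument of \S\ref{ss_twisted} in case (e), with $k_1/k_0$ prime to $e$. There is no need to enlarge $k_0$, because $E_8(\ell^k)$ is perfect for all $k$ and $Z=1$. By \eqref{eq_sandwich}, we have $\Gamma=E_8(\ell^k)$ for a multiple $k$ of $k_0$. By \eqref{eq_fixed}, $k$ divides $ak_1$. So $k/k_0$ is prime to $e$.
\end{proof}

\subsection{Other base fields}

\begin{corollary}
Let $L$ be a Hilbertian field of characteristic $p$, for example a global function field. Let $\ell$ and $X$ be as in Theorem \ref{thm_main}. Then the finite simple group of type $X$ over $\bF_{\ell^k}$ is a Galois group over $L$ for infinitely many $k$.
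\end{corollary}

\begin{proof}
Apply Theorem \ref{thm_main} with $q=p$, and pass to the simple quotient. The resulting extension of $\bF_p(t)$ is regular, so its Galois group is unchanged by base change to $L(t)$. Now specialize $t$.
\end{proof}

\begin{remark}\label{rmk_limits}
In types $A_n$ ($n$ odd) and $D_n$, every element of $W$ without the eigenvalue $1$ has even order. So the argument of \S\ref{ss_twisted} does not apply with $e=2$: it does not exclude that the orbit of odd length belongs to a representation induced from the quadratic constant extension. For the Suzuki and Ree groups one would need, among other things, the multiplicities $m(\xi)$ to be invariant under an exceptional isogeny. We have no result in these cases.
\end{remark}

\end{document}
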